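\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Bfd}{\mathcal{B}^{\mathrm{fd}}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\LG}{\mathcal{LG}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\zz}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sta}{\mathbin{\square}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\lev}{{}^\dagger\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Pin}{\mathrm{Pin}}
\newcommand{\Bord}{\mathrm{Bord}_{2,1,0}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Crit}{Crit}
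\DeclareMathOperator{\hmf}{hmf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\begin{document}

\title{Classifying extended Landau-Ginzburg models, with and without orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the isomorphism classes of framed, oriented and $r$-spin 2-1-0-extended TQFTs with values in the bicategory of Landau-Ginzburg models. For this we prove that every equivalence in this bicategory is the graph of a formal coordinate change, up to shifts and Kn\"orrer periodicity. In particular, every potential has only finitely many autoequivalences, and its oriented theories correspond to the Frobenius traces on its Jacobi algebra modulo a finite group.

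We then decide which potentials are homotopy fixed points for $\mathrm{O}(2)$, $\Pin^\pm(2)$ and their $r$-fold analogues. Under the cobordism hypothesis these describe theories on non-orientable surfaces. For $\mathrm{O}(2)$ the condition is that the number of variables is even and that the potential changes sign under a formal involution.
\end{abstract}

\tableofcontents

\section{Introduction}

A fully extended topological quantum field theory is a symmetric monoidal functor on a higher category of bordisms. The cobordism hypothesis \cite{BD,Lu} turns the classification of such functors into a problem about their target. In dimension two, framed theories with values in a symmetric monoidal bicategory~$\B$ form the 2-groupoid of fully dualisable objects of~$\B$, their equivalences and 2-isomorphisms \cite{Ps}. Theories with other tangential structures are homotopy fixed points in this 2-groupoid. To make the classification explicit, one therefore has to know the equivalences in~$\B$ as well as its fully dualisable objects.

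\medskip

Our target is the bicategory $\LG$ of \cite{CM}. Its objects are polynomials $W\in\Bbbk[x_1,\dots,x_n]$ with finite-dimensional Jacobi algebra $\Jac_W$, and its 1-morphisms are matrix factorisations. Carqueville and Montiel Montoya \cite{CMM} proved that every~$W$ is the value on the point of a framed theory, and of an oriented theory precisely if~$n$ is even. They identified the associated Frobenius algebra with $\Jac_W$ and its residue trace, up to an invertible element of $\Jac_W$. Carqueville and Szegedy \cite{CS} proved the cobordism hypothesis for $r$-spin structures and deduced that every~$W$ gives rise to a 2-spin theory.

These are existence results, and they concern orientable surfaces. This leaves two questions. When are two extended Landau-Ginzburg theories isomorphic? And which of them can be defined without an orientation?

\medskip

We answer both by finding all equivalences in $\LG$. After adding summands of the form~$uv$, two equivalent potentials can be assumed to depend on the same number of variables. We then prove in Theorem~\ref{thm:rigid}:
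\begin{quote}
\textsl{Every equivalence $W\to V$ in $\LG$ is, up to a shift at each critical point, the graph of a formal coordinate change~$\varphi$ with $V\circ\varphi=W$.}
\end{quote}
No homogeneity is assumed, and there may be several critical points. The idea is to deform an invertible matrix factorisation, using auxiliary variables, to a factorisation of a quadratic form. The deformation has the smallest possible rank, which forces it to be a Koszul factorisation. This occupies Section~\ref{sec:equiv}. In Section~\ref{sec:tqft} we obtain the following results.
\begin{itemize}[itemsep=2pt]
\item
A framed theory is classified by the parity of~$n$ together with the critical values and stable right equivalence classes of the critical points of~$W$. Its automorphism group is $\Z_2^{\Crit(W)}\rtimes G_W$, where~$G_W$ is the finite group of automorphisms of $\Jac_W$ induced by symmetries of~$W$ (Theorem~\ref{thm:framed}).
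\item
For even~$n$, the oriented theories based on~$W$ are in bijection with the $G_W$-orbits of Frobenius traces on $\Jac_W$. In particular the residue trace itself comes from such a theory, which is unique up to isomorphism. There is a similar list for every~$r$ in the $r$-spin case (Theorem~\ref{thm:rspin} and Corollary~\ref{cor:oriented}).
\item
$W$ is an $\mathrm{O}(2)$-homotopy fixed point if and only if~$n$ is even and $W\circ\sigma=-W$ for an involution~$\sigma$ of the formal neighbourhood of the critical locus (Corollary~\ref{cor:unoriented}). Theorem~\ref{thm:pin} gives the criterion for $\Pin^\pm(2)$ and all their $r$-fold analogues. For example, the simple singularities with unoriented theories are $A_1$, $D_{2k}$, $E_7$ and~$E_8$.
\end{itemize}

\medskip

Several earlier works are close to these results. Hua and Keller \cite{HK} and Kalck \cite{Ka} used the Mather-Yau theorem \cite{MY} to classify the differential $\Z$-graded categories of matrix factorisations of isolated singularities up to quasi-equivalence. Our list of framed theories is a $\Z_2$-graded counterpart of this, with functions in place of their zero sets. Their method shows that some coordinate change exists, but it does not describe a given equivalence, and all our other results need such a description. Graphs of symmetries were studied as defects by Brunner and Roggenkamp \cite{BR}; what we add is that there are no other invertible defects.

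The condition $W\circ\sigma=-W$ is the starting point of the work of Hori and Walcher on orientifolds \cite{HW}. Spellmann and Young \cite{SY} constructed the associated dualities on matrix factorisation categories, and they stated the expectation that these lead to unoriented extended theories. Corollary~\ref{cor:unoriented} provides such theories with target $\LG$, and it shows that the condition is also necessary. For semisimple (super) algebras, unoriented and pin theories are treated in \cite{SP,MS}.

We work over an algebraically closed field~$\Bbbk$ of characteristic zero, and we do not consider the $\mathbb{Q}$-graded variant of $\LG$. In the framed and $r$-spin cases we use versions of the cobordism hypothesis that are proved in full. In the non-orientable case our theorem is about homotopy fixed points. Reading it as a statement about functors on bordisms uses \cite[Thm.\,2.4.26]{Lu}, whose published proof is a detailed sketch.

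\section{Equivalences of Landau-Ginzburg models}
\label{sec:equiv}

In this section we describe the equivalences in $\LG$. Sections~\ref{subsec:LG} and~\ref{subsec:graphs} collect standard facts and construct equivalences from coordinate changes. Section~\ref{subsec:sym} deals with symmetries of a singularity, and in Section~\ref{subsec:rigid} we prove that we have found all equivalences.

\subsection[The bicategory LG]{The bicategory $\boldsymbol{\LG}$}
\label{subsec:LG}

We use the notation of \cite{CMM}. For potentials $W\in\Bbbk[x_1,\dots,x_n]$ and $V\in\Bbbk[y_1,\dots,y_m]$, the category $\LG(W,V)$ is the idempotent completion of the homotopy category $\hmf(\Bbbk[x,y],V-W)$ of finite-rank matrix factorisations. Horizontal composition~$\otimes$ is the tensor product over the intermediate variables. The monoidal product~$\sta$ adds potentials and has unit $\II=(\Bbbk,0)$, and $\LG(\II,\II)$ is the category of finite-dimensional super vector spaces. We write $\Hom^\bullet$ for the $\Z_2$-graded cohomology of a morphism complex, and $\rk X$ for the total rank of $X=X^0\oplus X^1$.

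We need the following from \cite{CM} and \cite[Sect.\,2 \& 3.2]{CMM}. The unit 1-morphism~$I_W$ satisfies $\End^\bullet(I_W)\cong\Jac_W$, concentrated in even degree. A 1-morphism $X\colon W\to V$ has left and right adjoints $X^\vee[m]$ and $X^\vee[n]$. Every object is fully dualisable, with $W^*=-W$. The evaluation $\ev_W$ and the braiding~$b$ are unit factorisations up to a renaming of variables. Finally, the Serre automorphism is
\be
\label{eq:serre}
S_W\cong I_W[n]\,.
\ee

Let $\Crit(W)$ be the finite set of critical points of~$W$. If it is empty then $I_W\cong0$, and we exclude these zero objects throughout. By the splitting lemma \cite{GLS}, at each $p\in\Crit(W)$ we can fix formal coordinates $(x,u)$ in which
\be
\label{eq:split}
W=W(p)+W_p(x_1,\dots,x_{c_p})+u_1^2+\dots+u_{q_p}^2\,,\qquad W_p\in\m^3\,.
\ee
Here and below~$\m$ is the maximal ideal of the power series ring at hand. We call~$W_p$ the \textsl{residual singularity} at~$p$. The numbers~$q_p$ and $c_p=n-q_p$ are the rank and corank of the Hessian. We have $\Jac_W=\prod_p\Jac_{W_p}$, and~$c_p$ is the embedding dimension of $\Jac_{W_p}$. Two power series are \textsl{right equivalent} if they differ by a formal change of coordinates.

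\medskip

Let~$A$ be a power series ring over~$\Bbbk$ and $U\in\m$. If $U=\sum_{i=1}^la_ib_i$, then the \textsl{Koszul factorisation} $K(a;b)$ is the exterior $A$-algebra on $\theta_1,\dots,\theta_l$ with twisted differential $\sum_i(a_i\theta_i^*+b_i\theta_i)$. We use four known facts.
\begin{itemize}[leftmargin=2.7em]
\item[(F1)]
Every finite-rank factorisation of~$U$ is homotopy equivalent to a \textsl{minimal} one, meaning that its differential has entries in~$\m$. A homotopy equivalence between minimal factorisations is invertible as a map of modules \cite{Ei}.
\item[(F2)]
If~$a$ is a regular sequence, then $K(a;b)\to A/(a)$ induces an isomorphism on $\Hom^\bullet(T,-)$ for every finite-rank factorisation~$T$ of~$U$, as one sees by filtering by $\theta$-degree (cf.\ \cite{Dy}). By the Yoneda lemma, $K(a;b)$ depends up to isomorphism only on~$U$ and the ideal $(a)$.
\item[(F3)]
Kn\"orrer periodicity \cite{Kn}: if $U\neq0$ or $A=\Bbbk$, then tensoring with $K(t;s)$ is an $A$-linear equivalence $\hmf(A,U)\to\hmf(A\ps{s,t},U+\sum_is_it_i)$ which commutes with the shift. In particular $\End^\bullet(K(t;s))=\Bbbk$, and every minimal factorisation of $\sum_is_it_i$ over $\Bbbk\ps{s,t}$ is a sum of copies of $K(t;s)$ and $K(t;s)[1]$.
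\item[(F4)]
Completion is an equivalence \cite{Dy,Or}
\be
\LG(W,V)\cong\bigoplus_{(p',p)}\hmf\big(\Bbbk\ps{x-p,y-p'},V-W\big)\,,
\ee
where the sum is over $p\in\Crit(W)$ and $p'\in\Crit(V)$ with $W(p)=V(p')$.
\end{itemize}
We denote the components of~$X$ in (F4) by $X_{p',p}$. For a function $\eps\colon\Crit(W)\to\Z_2$ we write $X[\eps]$ for the 1-morphism with components $X_{p',p}[\eps(p)]$.

\subsection{Graphs of coordinate changes}
\label{subsec:graphs}

If $f,g$ are power series and~$\varphi$ is a formal map with $g\circ\varphi=f$, we write~$\Gamma_\varphi$ for the Koszul factorisation of $g(y)-f(x)$ associated to the ideal $(y-\varphi(x))$.

Let~$W$ and~$V$ have the same number of variables. A \textsl{coordinate change} $\varphi\colon W\to V$ is an isomorphism from the formal neighbourhood of $\Crit(W)$ to that of $\Crit(V)$ such that $V\circ\varphi=W$. It induces an isomorphism $\varphi^*\colon\Jac_V\to\Jac_W$. We call~$\varphi$ \textsl{split} if in the coordinates~\eqref{eq:split} it has the form $(x,u)\mapsto(\varphi_p(x),u)$ at every~$p$. The \textsl{graph} $I_\varphi\in\LG(W,V)$ has the component~$\Gamma_\varphi$ at each pair $(\varphi(p),p)$, and no other components.

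\begin{lemma}
\label{lem:graphs}
\begin{enumerate}
\item
We have $I_{\id}\cong I_W$ and $I_\psi[\delta]\otimes I_\varphi[\eps]\cong I_{\psi\circ\varphi}[\eps+\delta\circ\varphi]$. Hence every $I_\varphi[\eps]$ is an equivalence.
\item
$W$ and $W+uv$ are equivalent in $\LG$, where $u,v$ are new variables.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The unit~$I_W$ is a Koszul factorisation for the ideal of the diagonal, and it is contractible away from the diagonal. So $I_\id\cong I_W$.

Let $X\colon W(x)\to V(y)$ and $Y\colon V(y)\to U(z)$ be of finite rank. Fix critical points $p,p''$ with $W(p)=U(p'')$, set $A=\Bbbk\ps{x-p,z-p''}$, and let~$T$ be a finite-rank factorisation of $U-W$ over~$A$. The complex of $A$-linear maps from~$T$ to the base change of $Y\otimes X$ to~$A$ consists of finitely generated $A[y]$-modules. Its cohomology is annihilated by the partial derivatives of $W$, $V$ and~$U$, since these act null-homotopically on~$X$ or on~$Y$. Thus it has finite length and is the sum of its completions:
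\be
\label{eq:comp}
\Hom_A^\bullet\big(T,(Y\otimes X)_{p'',p}\big)\cong\bigoplus_{p'}\Hom^\bullet_A\big(T,Y_{p'',p'}\otimes X_{p',p}\big)\,,
\ee
where the tensor products on the right are formed over $A\ps{y-p'}$. This is natural in $T,X,Y$, so it also holds for direct summands. For $Y=I_\psi[\delta]$ only $p'=\psi^{-1}(p'')$ contributes. By the filtration argument of (F2) we may then replace $Y_{p'',p'}$ with $A\ps{y-p'}/(z-\psi(y))$, shifted by $\delta(p')$. By the Yoneda lemma, $(Y\otimes X)_{p'',p}$ is obtained from $X_{p',p}[\delta(p')]$ by substituting $y=\psi^{-1}(z)$. Now take $X=I_\varphi[\eps]$.

(ii) It suffices to show that $K=K(u;v)\colon\II\to uv$ is an equivalence. By (F3) we have $K^\vee\otimes K\cong\Bbbk$. Both $K\otimes K^\vee$ and $I_{uv}$ are minimal factorisations of rank~4 of the same nondegenerate quadratic form in four variables, so by (F3) they agree up to a shift. Hence~$K$ has a left and a right inverse.
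\end{proof}

\subsection{Symmetries of a singularity}
\label{subsec:sym}

Let $f\in\m^3\subset\Bbbk\ps{x_1,\dots,x_c}$ have an isolated critical point, with Jacobian ideal $J\subset\m^2$. We call~$f$ \textsl{odd} if $f\circ\sigma=-f$ for a formal automorphism~$\sigma$ with $\sigma^2=\id$. This includes the case $c=0$, $f=0$. Part~(ii) of the next lemma is classical, cf.\ \cite{Wa}.

\begin{lemma}
\label{lem:sym}
\begin{enumerate}
\item
An automorphism~$\varphi$ with $f\circ\varphi=f$ acts trivially on $\Jac_f$ if and only if its linear part is the identity. In this case $\Gamma_\varphi\cong\Gamma_\id$.
\item
The linear parts of the automorphisms which preserve~$f$ form a finite group.
\item
Let $f\circ\sigma=-f$, and let~$\sigma^2$ act trivially on $\Jac_f$. Then there is an involution~$\sigma'$ with $f\circ\sigma'=-f$ which acts on $\Jac_f$ in the same way as~$\sigma$. On the socle of $\Jac_f$ this action is multiplication by $(-1)^c$.
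\end{enumerate}
\end{lemma}

\begin{proof}
Any~$c$ generators $g_1,\dots,g_c$ of~$J$ form a regular sequence. Hence
\be
\label{eq:syz}
\sum_i\xi_ig_i=0\quad\Longrightarrow\quad\xi_i=\sum_jB_{ij}g_j\ \text{ for an antisymmetric matrix } B\,.
\ee

(i) If~$\varphi$ acts trivially on $\Jac_f$, its linear part is trivial because $J\subset\m^2$. Conversely, if the linear part is trivial, then $\xi=\log\varphi^*$ is a derivation with $\xi(f)=0$. By~\eqref{eq:syz} it takes values in~$J$, so $\varphi^*=\exp\xi$ acts trivially on $\Jac_f$.

Now assume that $\varphi_i(x)-x_i\in J$ for all~$i$. Write $f(y)-f(z)=\sum_i(y_i-z_i)\Delta_i(y,z)$ with $\Delta_i\in\m^2$, so that $\Delta_i(x,x)=\partial_if$. Then $\Gamma_\varphi=K(a;b)$ with $a_i=y_i-\varphi_i(x)$ and $b_i=\Delta_i(y,\varphi(x))$. The series $g_i=b_i|_{y=x}$ satisfy $g_i\equiv\partial_if$ modulo $\m J$, so they generate~$J$ by Nakayama's lemma. Moreover
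\be
\sum_i\big(x_i-\varphi_i(x)\big)g_i=f(x)-f(\varphi(x))=0\,,
\ee
and thus $x-\varphi(x)=B(x)g$ with~$B$ antisymmetric. The sequence $a'=a-Bb$ vanishes for $y=x$, and $\partial a'/\partial y$ is the unit matrix at the origin. Therefore $(a')=(y-x)$, and $K(a';b)\cong\Gamma_\id$ by (F2). Finally, $\beta=\frac12\sum_{i,j}B_{ij}\theta_i^*\theta_j^*$ satisfies $[\beta,\theta_j]=\sum_iB_{ij}\theta_i^*$, so $\exp(-\beta)$ is an isomorphism $K(a;b)\to K(a';b)$.

(ii) Choose~$N$ with $\m^N\subset\m^2J$, and let~$H$ be the algebraic group of automorphisms of $\Bbbk\ps{x}/\m^N$ which fix the class of~$f$. An element of its Lie algebra is represented by a derivation~$\xi$ with $\xi(f)\in\m^N$. So $\xi(f)=\xi'(f)$ for a derivation~$\xi'$ with coefficients in~$\m^2$, and by~\eqref{eq:syz} the coefficients of $\xi-\xi'$ lie in $J\subset\m^2$. The homomorphism $H\to\mathrm{GL}(\m/\m^2)$ thus has zero differential. In characteristic zero this means that its image is finite.

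(iii) By the proof of~(i) we have $(\sigma^*)^2=\exp\xi$, where the derivation~$\xi$ commutes with~$\sigma^*$, annihilates~$f$ and takes values in~$J$. Then $\sigma^*\exp(-\xi/2)$ defines the required involution~$\sigma'$. If~$L$ is its linear part, then~$\sigma'$ is linear in the coordinates $\frac12(x+L\sigma'(x))$. In these coordinates the Hessian determinant~$h$ of~$f$ satisfies $h\circ\sigma'=(-1)^ch$, because $\det(L)^2=1$. The class of~$h$ spans the socle of $\Jac_f$ \cite{SS}.
\end{proof}

We denote by~$G_W$ the group of automorphisms of $\Jac_W$ which are induced by coordinate changes $W\to W$.

\subsection{Every equivalence is a graph}
\label{subsec:rigid}

The following local statement is the main step. The deformation in its proof is modelled on the systems of higher homotopies in \cite{Ei}.

\begin{proposition}
\label{prop:local}
Let $f\in\Bbbk\ps{x_1,\dots,x_c}$ and $g\in\Bbbk\ps{y_1,\dots,y_c}$ lie in~$\m^3$ and have isolated critical points. Let~$X$ be a finite-rank factorisation of $g-f$ such that scalar multiplication induces isomorphisms
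\be
\Jac_f\stackrel{\cong}{\lra}\End^\bullet(X)\stackrel{\cong}{\longleftarrow}\Jac_g\,.
\ee
Then~$X$ is isomorphic to~$\Gamma_\varphi$ or $\Gamma_\varphi[1]$ for a formal isomorphism~$\varphi$ with $g\circ\varphi=f$.
\end{proposition}

\begin{proof}
The case $c=0$ is clear. Let $c\geqslant1$ and $A=\Bbbk\ps{x,y}$, and assume that $(X,d)$ is minimal. By hypothesis there are $a_i(x)\in\m$ and odd operators~$h_i$ on~$X$ with
\be
[d,h_i]=y_i-a_i(x)\,,
\ee
where brackets are graded commutators.

\medskip\noindent
\textsl{Step 1: $\rk X\leqslant2^c$.}
As an $A$-module, $H=\End^\bullet(X)$ is the quotient of~$A$ by the $2c$ elements $\partial_if$ and $y_i-a_i(x)$. They form a regular sequence since~$H$ has finite length. Hence $\mathrm{Tor}^A_\bullet(H,\Bbbk)$ has dimension~$2^{2c}$. Let~$E$ be the complex of all $A$-linear endomorphisms of~$X$. We tensor it with the Koszul resolution of~$\Bbbk$ and filter by Koszul degree. This finite filtration gives a spectral sequence from $\mathrm{Tor}^A_\bullet(H,\Bbbk)$ to the cohomology of $E\otimes_A\Bbbk$. By minimality the differential of $E\otimes_A\Bbbk$ vanishes, so $(\rk X)^2\leqslant2^{2c}$.

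\medskip\noindent
\textsl{Step 2: a deformation of~$X$.}
Let $s_1,\dots,s_c$ be new variables. We claim that there are an odd operator~$D$ on $X\ps{s}$ with $D|_{s=0}=d$, and a series $P\in(s)^2\,\Bbbk\ps{x,s}$, such that~$D^2$ is multiplication by
\be
U=g(y)-f(x)+\sum_is_i\big(y_i-a_i(x)\big)+P(x,s)\,.
\ee
The operator $D=d+\sum_is_ih_i$ solves this modulo $(s)^2$. Suppose we have a solution modulo $(s)^N$, where $N\geqslant2$, and let~$\Omega$ be the part of $D^2-U$ of degree~$N$ in~$s$. From $[D,D^2-U]=0$ we get $[d,\Omega]=0$. Since $\Bbbk\ps{x}\to H$ is surjective, we can write $\Omega=P_N(x,s)-[d,h]$, with a scalar~$P_N$ and an odd operator~$h$ which are both of degree~$N$ in~$s$. Then $D+h$ and $P+P_N$ are a solution modulo $(s)^{N+1}$. The claim follows by passing to the limit. Note that $(X\ps{s},D)$ is again minimal.

\medskip\noindent
\textsl{Step 3: a normal form for~$U$.}
Write $P=\sum_is_iP_i$ with $P_i\in(s)$, and set $t_i=y_i-a_i(x)+P_i$. Then $(x,s,t)$ is a system of coordinates, and $U\equiv\sum_is_it_i$ modulo~$\m^3$. Thus for $N=2$ we have
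\be
U=\sum_is_it_i+U_0(x)+\sum_i(s_iA_i+t_iB_i)\,,\qquad U_0\in\m^3\,,\quad A_i,B_i\in\m^N\,.
\ee
In the new coordinates $t_i+A_i$ and $s_i+B_i$ we get an expression of the same form, with~$N$ replaced by $2N-1$. Iterating this gives coordinates $(x,s',t')$ with
\be
\label{eq:normal}
U=\sum_is_i't_i'+U_0(x)\,,\qquad s'\equiv s\,,\quad t'\equiv t\quad\text{modulo }\m^2\,.
\ee

\medskip\noindent
\textsl{Step 4: a normal form for~$D$.}
We work in the coordinates $(x,s',t')$. Setting $x=0$ in~$D$ gives a nonzero minimal factorisation of $\sum_is_i't_i'$ of rank at most~$2^c$. By (F3) it is $K(t';s')$, after replacing~$X$ with $X[1]$ if necessary. So in a suitable basis $D\equiv d_K$ modulo $(x)$, where~$d_K$ is the differential of $K(t';s')$.

Suppose that $D\equiv d_K+\eta$ modulo $(x)^{N+1}$, with~$\eta$ homogeneous of degree $N\geqslant1$ in~$x$. By~\eqref{eq:normal}, $[d_K,\eta]$ is the part of $U_0(x)$ of degree~$N$. It is therefore independent of $s'$ and $t'$. It vanishes for $s'=t'=0$ because~$d_K$ does, so $[d_K,\eta]=0$. As $\End^\bullet(K(t';s'))$ has no odd part, $\eta=[d_K,\beta]$ for an even operator~$\beta$ of degree~$N$ in~$x$. Then $(1+\beta)D(1+\beta)^{-1}\equiv d_K$ modulo $(x)^{N+1}$. The product of these base changes converges, and hence~$D$ is conjugate to~$d_K$.

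\medskip\noindent
\textsl{Step 5: restriction to $s=0$.}
We now have $X\cong K(t'|_{s=0};s'|_{s=0})$, where $t_i'|_{s=0}\equiv y_i-a_i(x)$ modulo~$\m^2$. By the implicit function theorem these~$c$ elements are a regular sequence which generates an ideal of the form $(y-\varphi(x))$. This ideal contains $g-f$, so $g\circ\varphi=f$, and $X\cong\Gamma_\varphi$ by (F2). On~$\Gamma_\varphi$ the variable~$y_i$ is homotopic to $\varphi_i(x)$. Since $\Jac_g\to H$ is surjective, the~$\varphi_i$ generate the algebra $\Jac_f$. As the Jacobian ideal of~$f$ lies in~$\m^2$, they span $\m/\m^2$, and so~$\varphi$ is invertible.
\end{proof}

Let $X\colon W\to V$ be an equivalence in $\LG$. Composition with~$X$ gives equivalences $\LG(W,W)\to\LG(W,V)\leftarrow\LG(V,V)$. They commute with the shift, and they are linear over the source and target variables, respectively. Hence scalar multiplication induces isomorphisms
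\be
\label{eq:alpha}
\Jac_W\stackrel{\cong}{\lra}\End^\bullet(X)\stackrel{\cong}{\longleftarrow}\Jac_V\,.
\ee
We write $\alpha_X\colon\Jac_V\to\Jac_W$ for the resulting isomorphism. For $X=I_\varphi[\eps]$ it is~$\varphi^*$.

\begin{theorem}
\label{thm:rigid}
Let $W,V\in\LG$ depend on~$n$ and~$m$ variables.
\begin{enumerate}
\item
If~$W$ and~$V$ are equivalent, then $n\equiv m$ modulo~2.
\item
If $n=m$, every equivalence $W\to V$ is isomorphic to $I_\varphi[\eps]$ for a split coordinate change~$\varphi$ and a function $\eps\colon\Crit(W)\to\Z_2$.
\item
For split $\varphi,\psi$ we have $I_\varphi[\eps]\cong I_\psi[\delta]$ if and only if $\eps=\delta$ and $\varphi^*=\psi^*$ as maps $\Jac_V\to\Jac_W$.
\item
The group~$G_W$ is finite, and the group of isomorphism classes of autoequivalences of~$W$ is $\Z_2^{\Crit(W)}\rtimes G_W$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If~$X$ is an equivalence, both $X^\vee[m]$ and $X^\vee[n]$ are inverse to it, so they are isomorphic. By~\eqref{eq:alpha} an equivalence has no odd endomorphisms, so $n-m$ is even.

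(ii) We have $\End^\bullet(X)=\prod_{(p',p)}\End^\bullet(X_{p',p})$. The isomorphisms~\eqref{eq:alpha} preserve primitive idempotents. Hence the pairs with $X_{p',p}\ncong0$ form the graph of a bijection $\Crit(W)\to\Crit(V)$, and for these pairs
\be
\Jac_{W_p}\cong\End^\bullet(X_{p',p})\cong\Jac_{V_{p'}}\,.
\ee
It follows that $c_p=c_{p'}$ and $q_p=q_{p'}$. In the coordinates~\eqref{eq:split}, $X_{p',p}$ is a factorisation of $V_{p'}(y)-W_p(x)+\sum_i(v_i^2-u_i^2)$. By (F3) it is the tensor product of $K(v-u;v+u)$ with a factorisation of $V_{p'}-W_p$, and the latter satisfies the hypothesis of Proposition~\ref{prop:local}. This gives $\varphi_p$ and $\eps(p)$.

(iii) If $\varphi^*=\psi^*$, then $I_{\psi^{-1}\circ\varphi}\cong I_W$ by Lemma~\ref{lem:sym}(i), and so $I_\varphi\cong I_\psi$. Conversely, an isomorphism $I_\varphi[\eps]\cong I_\psi[\delta]$ implies $\varphi^*=\psi^*$ by~\eqref{eq:alpha}, and hence $I_\varphi[\eps]\cong I_\varphi[\delta]$. As there are no odd endomorphisms, $\eps=\delta$.

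(iv) Applying~(ii) to the graph of an arbitrary coordinate change shows that every element of~$G_W$ comes from a split one. The subgroup which fixes all critical points has finite index, and it is finite by Lemma~\ref{lem:sym}(i) and~(ii). The rest follows from (ii), (iii) and Lemma~\ref{lem:graphs}(i).
\end{proof}

By part~(i) and Lemma~\ref{lem:graphs}(ii), the assumption $n=m$ in part~(ii) is no restriction.

\section[Extended TQFTs with values in LG]{Extended TQFTs with values in $\boldsymbol{\LG}$}
\label{sec:tqft}

In this section we apply Theorem~\ref{thm:rigid} to framed theories, to oriented and $r$-spin theories, and to unoriented and pin theories. In each case we first state the form of the cobordism hypothesis that we use. We write $\K(\Bfd)$ for the 2-groupoid of fully dualisable objects, equivalences and 2-isomorphisms in a symmetric monoidal bicategory~$\B$. An \textsl{isomorphism} of extended TQFTs is a symmetric monoidal pseudonatural equivalence.

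\subsection{Framed case}

\begin{theorem}[Framed cobordism hypothesis, {\cite[Thm.\,8.1]{Ps}}]
\label{thm:CHfr}
Evaluation on the point, $\zz\mapsto\zz(+)$, is an equivalence from the 2-groupoid of symmetric monoidal 2-functors $\Bord^{\mathrm{fr}}\to\B$ to $\K(\Bfd)$.
\end{theorem}

Let $\zz_W^{\mathrm{fr}}$ be the theory which corresponds to $W\in\LG$.

\begin{theorem}
\label{thm:framed}
Let $W,V\in\LG$ depend on~$n$ and~$m$ variables.
\begin{enumerate}
\item
We have $\zz_W^{\mathrm{fr}}\cong\zz_V^{\mathrm{fr}}$ if and only if $n\equiv m$ modulo~2 and there is a bijection $\Crit(W)\to\Crit(V)$, $p\mapsto p'$, such that $W(p)=V(p')$ and~$W_p$ is right equivalent to~$V_{p'}$ for all~$p$.
\item
The automorphisms of $\zz_W^{\mathrm{fr}}$, taken up to modifications, form the finite group $\Z_2^{\Crit(W)}\rtimes G_W$. The modifications of the identity form the group $\Jac_W^\times$.
\end{enumerate}
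\end{theorem}

\begin{proof}
Adding $uv$ changes neither the equivalence class of a potential nor its critical values and residual singularities. So both parts follow from Theorem~\ref{thm:CHfr}, Lemma~\ref{lem:graphs} and Theorem~\ref{thm:rigid}.
\end{proof}

\begin{remark}
All values of the invariants in part~(i) occur. Choose a parity and a nonempty finite list of critical values and isolated singularities in~$\m^3$. By finite determinacy \cite{GLS} and interpolation, there is a polynomial~$W$ in a number of variables of this parity which has critical points of these types. Let~$g$ be a polynomial which vanishes on the rest of the critical locus but at none of the chosen points. Then $W(x)+u\,(g(x)v-1)$ has exactly the prescribed critical values and residual singularities.
\end{remark}

\subsection[Oriented and r-spin case]{Oriented and $\boldsymbol{r}$-spin case}
\label{subsec:rspin}

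The Serre automorphism~$S_A$ is pseudonatural in $A\in\K(\Bfd)$. An equivalence $F\colon A\to B$ therefore induces bijections
\be
F_*\colon\Hom(1_A,S_A^r)\lra\Hom(1_B,S_B^r)\,,\qquad r\geqslant0\,,
\ee
which are compatible with horizontal composition. For $\B=\LG$ and $r=0$ we have $F_*=\alpha_F^{-1}$. Let $T_r(A)$ be the set of 2-isomorphisms $1_A\to S_A^r$.

\begin{theorem}[$r$-spin cobordism hypothesis, \cite{CS}; see \cite{He} for $r=1$]
\label{thm:CHspin}
For $r\geqslant1$, the 2-groupoid of extended $r$-spin TQFTs with values in~$\B$ is equivalent to the following one. Objects are pairs $(A,\lambda)$ with $A\in\Bfd$ and $\lambda\in T_r(A)$, 1-morphisms $(A,\lambda)\to(A',\lambda')$ are equivalences~$F$ with $F_*\lambda=\lambda'$, and 2-morphisms are 2-isomorphisms in~$\B$.
\end{theorem}

Orientations are the case $r=1$. By~\eqref{eq:serre}, $T_r(W)$ is a $\Jac_W^\times$-torsor if~$rn$ is even, and it is empty otherwise. We have to compute how the autoequivalences of~$W$ act on it.

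\medskip

For $A\in\Bfd$, let $\ev\colon A^*\sta A\to\II$ be the evaluation, and let $\gamma\colon\II\to A^*\sta A$ be the coevaluation followed by the braiding. The functor $F\mapsto(1\sta F)\otimes\gamma$ is an equivalence $\B(A,A)\to\B(\II,A^*\sta A)$, and the adjoints of $\ev$ are
\be
\label{eq:adjoints}
\lev\cong(1\sta S_A^{-1})\otimes\gamma\,,\qquad\ev^\dagger\cong(1\sta S_A)\otimes\gamma\,,
\ee
see \cite[Sect.\,4.2]{Lu} and \cite[Sect.\,3]{Ps}. We choose these data once for the point in $\Bord^{\mathrm{fr}}$ and transfer them to~$A$ with Theorem~\ref{thm:CHfr}. Everything built from them is then natural with respect to equivalences in~$\B$, and with respect to symmetric monoidal 2-functors. By adjunction,
\be
\label{eq:circles}
\Hom(1_A,S_A^r)\cong\Hom\big(1_\II,\,\ev\otimes(1\sta S_A^r)\otimes\lev\big)\,.
\ee
For $\lambda\in\Hom(1_A,S_A^2)$ we define $\tau(\lambda)\in\End(1_\II)$ as the composite
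\be
\label{eq:tau}
1_\II\xrightarrow{\text{unit}}\ev\otimes\lev\xrightarrow{\ \lambda\ }\ev\otimes(1\sta S_A^2)\otimes\lev\cong\ev\otimes\ev^\dagger\xrightarrow{\text{counit}}1_\II\,.
\ee

For $A=W\in\LG$ we set $\langle a\rangle_\lambda=\tau(a\lambda)$, where $a\in\Jac_W$. This defines an element of $\omega_W:=\Hom_\Bbbk(\Jac_W,\Bbbk)$. The generators of the $\Jac_W$-module~$\omega_W$ are the \textsl{Frobenius traces}, i.\,e.\ the linear forms whose associated pairing is nondegenerate.

\begin{lemma}
\label{lem:trace}
\begin{enumerate}
\item
The map $\lambda\mapsto\langle-\rangle_\lambda$ is an isomorphism of $\Jac_W$-modules $\Hom(I_W,S_W^2)\to\omega_W$, and $\langle-\rangle_{F_*\lambda}=\langle\alpha_F(-)\rangle_\lambda$ for every equivalence~$F$.
\item
The commutative Frobenius algebra of the oriented theory $(W,\lambda)$ is $\Jac_W$ with the trace $\langle-\rangle_{\lambda\otimes\lambda}$.
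\end{enumerate}
\end{lemma}

\begin{proof}
(i) By~\eqref{eq:circles} and its shifted version, the super vector spaces $C=\ev\otimes\lev$ and $C'=\ev\otimes\ev^\dagger$ are even and equal to $\End(I_W)$ and $\Hom(I_W,S_W^2)$. Composing the adjunctions $\lev\dashv\ev\dashv\ev^\dagger$ exhibits~$C'$ as right adjoint to~$C$. So the counit
\be
C\otimes C'=\ev\otimes\lev\otimes\ev\otimes\ev^\dagger\lra\ev\otimes\ev^\dagger\lra\Bbbk
\ee
is a perfect pairing. By the triangle identity for $\lev\dashv\ev$, the first arrow sends $a\otimes\lambda$ to $a\lambda$. The second arrow is~$\tau$. This proves the first claim. The second follows from the naturality $\tau(F_*\lambda)=\tau(\lambda)$.

(ii) The algebra assigned to the circle is $C\cong\Jac_W$, cf.\ \cite[Thm.\,3.3]{CMM}. Consider the composite of all arrows in~\eqref{eq:tau} except the first, formed in $\Bord^{\mathrm{or}}$ with the square of the trivialisation of~$S_+$. It consists of invertible 2-morphisms between circles, which are cylinders, followed by a cap. So it is a disc, and the theory sends it to $\langle-\rangle_{\lambda\otimes\lambda}$.
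\end{proof}

The next lemma is a version of the familiar fact that the shift acts as~$-1$ on Hochschild homology.

\begin{lemma}
\label{lem:shift}
The autoequivalence $I_W[\eps]$ acts on $T_r(W)$ as multiplication by $(-1)^{r\eps}\in\prod_p\Jac_{W_p}$.
\end{lemma}

\begin{proof}
The action is $\Jac_W$-linear, and it is trivial on $T_2(W)$ by Lemma~\ref{lem:trace}(i). Taking powers settles the case of even~$r$, and it reduces the case of odd~$r$ to $r=1$.

Write $\Tr(F)=\ev\otimes(1\sta F)\otimes\gamma$. By~\eqref{eq:adjoints} and~\eqref{eq:circles}, $\Hom(I_W,S_W)$ is naturally the even part of $\Tr(I_W)$. An autoequivalence~$F$ with adjoint inverse~$F'$ acts on this space by the usual map of traces \cite{BN},
\be
\label{eq:tracemap}
\Tr(I_W)\lra\Tr(F'\otimes F)\cong\Tr(F\otimes F')\lra\Tr(I_W)\,,
\ee
where the middle isomorphism is natural in~$F$ and~$F'$. Let $I_W=\bigoplus_pI_p$ be the decomposition into components. Then $I_W[\eps]=\bigoplus_pI_p\sta L_p$, where $L_p=\Bbbk[\eps(p)]\in\LG(\II,\II)$. By naturality and additivity, \eqref{eq:tracemap} preserves each summand $\Tr(I_p)$, and its restriction to this summand depends only on~$L_p$. We may therefore compute it for $F=I_W\sta L_p$. Since traces are multiplicative under~$\sta$, the result is multiplication by the categorical dimension of the super line~$L_p$, which is $(-1)^{\eps(p)}$.
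\end{proof}

Set $w=r/2$ for even~$r$, and $w=r$ for odd~$r$. Since $S_W^2\cong I_W$, Lemma~\ref{lem:trace} gives an isomorphism $\Hom(I_W,S_W^{2w})\cong\omega_W^{\otimes w}$, where the tensor power is taken over $\Jac_W$. For $\lambda\in T_r(W)$, let $\kappa_\lambda\in\omega_W^{\otimes w}$ be the image of~$\lambda$ if~$r$ is even, and the image of $\lambda\otimes\lambda$ if~$r$ is odd.

\begin{theorem}
\label{thm:rspin}
Let $W\in\LG$ depend on~$n$ variables, and let~$rn$ be even. Then $\lambda\mapsto\kappa_\lambda$ induces a bijection
\be
\left\{\begin{array}{c}\text{extended $r$-spin TQFTs $\zz$}\\ \text{with $\zz(+)$ equivalent to $W$}\end{array}\right\}\Big/\cong
\quad\lra\quad
\big\{\text{generators of }\omega_W^{\otimes w}\big\}\big/G_W\,.
\ee
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:CHspin} and~\ref{thm:rigid}(iv), the left-hand side is the set of orbits of $\Z_2^{\Crit(W)}\rtimes G_W$ on $T_r(W)$. By Lemma~\ref{lem:trace}(i) the map~$\kappa$ is equivariant, where this group acts on $\omega_W^{\otimes w}$ through~$G_W$. For even~$r$ it is a bijection onto the set of generators, and we are done.

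For odd~$r$ we have $\kappa_{a\lambda}=a^2\kappa_\lambda$. Every unit of the local algebra $\Jac_{W_p}$ has exactly two square roots, which differ by a sign. So~$\kappa$ maps onto the set of generators, and its fibres are the orbits of $\{\pm1\}^{\Crit(W)}$. By Lemma~\ref{lem:shift} these are the orbits of the shifts $I_W[\eps]$.
\end{proof}

Together with Theorem~\ref{thm:framed} this lists all $r$-spin theories with values in $\LG$. For $r=1$, the proof and Lemma~\ref{lem:trace}(ii) give:

\begin{corollary}
\label{cor:oriented}
Let~$n$ be even. Every Frobenius trace on $\Jac_W$ is the value on the disc of an extended oriented TQFT with $\zz(+)=W$. This theory is unique up to an isomorphism which acts trivially on $\Jac_W$.
\end{corollary}

This applies to the residue trace. Hence the invertible correction factor in \cite[Thm.\,3.12]{CMM} can be absorbed into the trivialisation of~$S_W$.

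\begin{example}
For $W=x^N+u^2$ with $N\geqslant3$, the group~$G_W$ consists of the maps $x\mapsto\eta x$ with $\eta^N=1$. Thus~$W$ has exactly $2N$ autoequivalences. Its oriented theories are classified by the numbers $k_j=\langle x^j\rangle$ for $0\leqslant j\leqslant N-2$, subject to $k_{N-2}\neq0$, modulo $k_j\mapsto\eta^jk_j$.
\end{example}

\subsection{Unoriented and pin case}
\label{subsec:pin}

Let $r\geqslant1$. Consider the group generated by $\mathrm{U}(1)$ and an element~$j$ with
\be
jzj^{-1}=z^{-1}\quad\text{for }z\in\mathrm{U}(1)\,,\qquad j^2=\mathrm{e}^{2\pi\mathrm{i}\ell/r}\,.
\ee
We call it $\Pin_r^+$ if $\ell=0$, and $\Pin_r^-$ if~$r$ is even and $\ell=r/2$. It is an $r$-fold cover of $\mathrm{O}(2)$, with~$z$ mapped to the rotation~$z^r$ and~$j$ to a reflection~$\varrho$. In particular $\Pin_1^+=\mathrm{O}(2)$ and $\Pin_2^\pm=\Pin^\pm(2)$.

We regard 2-groupoids as homotopy 2-types. Changing framings defines an action of $\mathrm{O}(2)$ on $\K(\Bfd)$. We use the following properties of it from \cite[Sect.\,2.4 \& 4.2]{Lu}.
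\begin{itemize}[leftmargin=2.7em]
\item[(O1)]
The action is natural in~$\B$.
\item[(O2)]
The full rotation acts on~$A$ as the loop~$S_A$.
\item[(O3)]
The reflection~$\varrho$ acts by duality, sending an object~$A$ to~$A^*$ and a morphism to the inverse of its dual. The relation $\varrho^2=1$ is implemented by the equivalence $A^{**}\cong A$ which comes from the braiding.
\end{itemize}
For a homomorphism $G\to\mathrm{O}(2)$, the cobordism hypothesis \cite[Thm.\,2.4.26]{Lu} identifies extended TQFTs on bordisms with $G$-structure with the homotopy fixed points $\K(\Bfd)^{G}$. We say that~$A$ \textsl{admits a $G$-theory} if it is the underlying object of such a fixed point. An \textsl{unoriented theory} is an $\mathrm{O}(2)$-theory.

\begin{theorem}
\label{thm:pin}
Let $W\in\LG$ depend on~$n$ variables, and let $G=\Pin_r^\pm$. Then~$W$ admits a $G$-theory if and only if~$rn$ is even and there is a permutation~$\pi$ of $\Crit(W)$ with $\pi^2=\id$ and the following properties.
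\begin{enumerate}[label=(\alph*)]
\item
For every~$p$ we have $W(\pi p)=-W(p)$, and $W_{\pi p}$ is right equivalent to $-W_p$.
\item
If $\pi p=p$, then~$W_p$ is odd, and the rank~$q_p$ and corank~$c_p$ of the Hessian satisfy
\[
\begin{array}{ll}
q_p\text{ and }c_p\text{ are even}&\quad\text{if }G=\Pin_r^+\text{ and }4\nmid r\,,\\[2pt]
c_p\text{ is even}&\quad\text{if }G=\Pin_r^-\text{ and }4\nmid r\,,\\[2pt]
q_p\text{ is even}&\quad\text{if }4\mid r\,.
\end{array}
\]
\end{enumerate}
\end{theorem}

The proof needs three lemmas. By (O2), an element $\lambda\in T_r(A)$ is a homotopy class of discs which bound the loop~$S_A^r$. The reflection~$\varrho$ maps this loop to the reverse of $S_{A^*}^r$. Applying~$\varrho$ to the disc and reversing its orientation thus gives an element $\lambda^*\in T_r(A^*)$. This operation commutes with taking powers, and $\lambda^{**}=\lambda$.

In $\LG$ we identify $\Jac_{-W}=\Jac_W$. Both sets of variables act in the same way on $\ev_W$, so the dual of $a\in\End(I_W)$ is~$a$. By (O3), $\varrho$ acts on $\pi_2=\Jac_W^\times$ by inversion. Reversing the disc inverts once more, and hence
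\be
\label{eq:linear}
(a\lambda)^*=a\lambda^*\qquad\text{for }a\in\Jac_W^\times\,.
\ee

\begin{lemma}
\label{lem:sphere}
For $\lambda\in T_2(A)$ we have $\tau(\lambda^*)=\tau(\lambda)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:CHspin}, $(A,\lambda)$ is the image of the point in the 2-spin bordism bicategory, with its trivialisation, under a symmetric monoidal 2-functor. By (O1) and the naturality of~$\tau$ it suffices to treat this universal case. There each side is by~\eqref{eq:tau} a cup, followed by cylinders and a cap. So both sides are spin 2-spheres, and any two of these are diffeomorphic as spin surfaces.
\end{proof}

The dual of an equivalence $F\colon W\to-W$ is again an equivalence $F^*\colon W\to-W$. We call~$F$ \textsl{symmetric} if $F^*\cong F[n\ell]$.

We choose the coordinates~\eqref{eq:split} for $-W$ by multiplying the $u$-coordinates for~$W$ by $-\mathrm{i}$, where $\mathrm{i}^2=-1$ in~$\Bbbk$. By Theorem~\ref{thm:rigid}, $F$ is then isomorphic to some $I_\sigma[\eps]$, where~$\sigma$ maps a neighbourhood of~$p$ to one of a point~$\pi p$ by
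\be
\label{eq:sigma}
(x,u)\longmapsto(\sigma_p(x),\mathrm{i}u)\,,\qquad W_{\pi p}\circ\sigma_p=-W_p\,,\qquad W(\pi p)=-W(p)\,.
\ee

\begin{lemma}
\label{lem:symmetric}
The equivalence $F=I_\sigma[\eps]$ is symmetric if and only if $\alpha_F^2=\id$ and
\be
\label{eq:parity}
\eps(p)+\eps(\pi p)\equiv q_p+n\ell\mod2\qquad\text{for all }p\in\Crit(W)\,.
\ee
\end{lemma}

\begin{proof}
Under duality~$F$ corresponds to the pairing $e=\ev_W\otimes(F\sta I_W)\colon W\sta W\to\II$, and~$F^*$ corresponds to $e\otimes b_{(W,W)}$. As $\ev_W$ and~$b$ are unit factorisations, $F^*$ is obtained from~$F$ by exchanging source and target variables. This turns the graph of~\eqref{eq:sigma} into the graph of $(x,u)\mapsto(\sigma_p^{-1}(x),-\mathrm{i}u)$.

The Koszul factorisations of $-u'^2-u^2$ for the ideals $(u'-\mathrm{i}u)$ and $(u'+\mathrm{i}u)$ are shifts of one another. Hence $F^*\cong I_{\bar\sigma}[\bar\eps]$, where~$\bar\sigma$ is the split coordinate change with components $\sigma_p^{-1}$, and $\bar\eps(\pi p)=\eps(p)+q_p$. Since $\bar\sigma^*=\alpha_F^{-1}$, the claim follows from Theorem~\ref{thm:rigid}(iii).
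\end{proof}

\begin{lemma}
\label{lem:obstruction}
The $r$-spin theory $(W,\lambda)$ underlies a $G$-theory if and only if there is a symmetric equivalence $F\colon W\to-W$ with $F_*\lambda=\lambda^*$.
\end{lemma}

\begin{proof}
Write $\K=\K(\LG)$, and let $\mathscr{Y}=\K^{\mathrm{U}(1)}$ be the space of homotopy fixed points of the identity component of~$G$. Then $\K^G=\mathscr{Y}^{\Z_2}$. The space $B\mathrm{U}(1)$ is obtained from~$S^2$ by attaching cells of dimension at least~4, and~$\K$ is a 2-type. So $\mathscr{Y}\to\K$ is the covering space with fibres $T_r(W)$, in agreement with Theorem~\ref{thm:CHspin}.

The generator of~$\Z_2$ acts on~$\mathscr{Y}$ through~$j$, that is by $(W,\lambda)\mapsto(-W,\lambda^*)$. Its square is identified with the identity by a path in $\mathrm{U}(1)$ from~$j^2$ to~1. We can take a path whose image in $\mathrm{SO}(2)$ winds $\pm\ell$ times. In~$\K$ it then gives the loop $S_W^{\pm\ell}\cong I_W[n\ell]$.

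A point of $\mathscr{Y}^{\Z_2}$ is a section of the associated $\mathscr{Y}$-bundle over $\mathbb{RP}^\infty$, which we construct over the skeleta. A section over $\mathbb{RP}^1$ through $(W,\lambda)$ is an equivalence $F\colon W\to-W$ with $F_*\lambda=\lambda^*$. It extends over $\mathbb{RP}^2$ if and only if the loop along which the 2-cell is attached is contractible. This can be tested in~$\K$, because $\mathscr{Y}\to\K$ is a covering. By (O3) the condition reads $(F^*)^{-1}\otimes F\cong I_W[n\ell]$, which says that~$F$ is symmetric.

As~$\mathscr{Y}$ is a 2-type, there is only one further obstruction. It lies in $H^3(\Z_2;\Jac_W^\times)$, where the generator acts by $a\mapsto\alpha_F(a)^{-1}$. Thus
\be
H^3(\Z_2;\Jac_W^\times)=\big\{a\in\Jac_W^\times\,\big|\,\alpha_F(a)=a\big\}\big/\big\{a\,\alpha_F(a)\,\big|\,a\in\Jac_W^\times\big\}\,.
\ee
The invariants of~$\alpha_F$ form a finite-dimensional commutative $\Bbbk$-algebra, and in such an algebra every unit is a square. So this group is trivial.
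\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pin}]
A $G$-theory restricts to an $r$-spin theory, so we may assume that~$rn$ is even. We examine the two conditions of Lemma~\ref{lem:obstruction} in turn.

\medskip\noindent
\textsl{Step 1: symmetric equivalences.}
We claim that there is a symmetric~$F$ with underlying permutation~$\pi$ if and only if $\pi^2=\id$, condition~(a) holds, and
\be
\label{eq:fixed}
W_p\text{ is odd and }q_p\equiv n\ell\mod2\qquad\text{whenever }\pi p=p\,.
\ee
Necessity follows from~\eqref{eq:sigma}, Lemma~\ref{lem:symmetric} and Lemma~\ref{lem:sym}(iii). For the converse, let~$\sigma_p$ be an involution with $W_p\circ\sigma_p=-W_p$ at each fixed point. On each orbit $\{p,\pi p\}$ of length two, choose~$\sigma_p$ as in~\eqref{eq:sigma}, set $\sigma_{\pi p}=\sigma_p^{-1}$, and choose~$\eps$ to satisfy~\eqref{eq:parity}. At fixed points \eqref{eq:parity} holds for any~$\eps$. So $I_\sigma[\eps]$ is symmetric.

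\medskip\noindent
\textsl{Step 2: reduction to signs.}
Let~$F$ be symmetric, put $\alpha=\alpha_F$, and define $\iota(\lambda)=F_*^{-1}(\lambda^*)$. We need a fixed point of~$\iota$ on $T_r(W)$. By~\eqref{eq:linear} we have $\iota(a\lambda)=\alpha(a)\iota(\lambda)$. The map~$\iota^2$ is the action of $F^{-1}\otimes F^*\cong I_W[n\ell]$. It is the identity by Lemma~\ref{lem:shift}, since~$rn$ is even.

Choose $\lambda\in T_r(W)$ and write $\iota(\lambda)=v\lambda$. Then $v\,\alpha(v)=1$, so the value $v(p)\in\Bbbk$ is $\pm1$ at every fixed point~$p$ of~$\pi$. An element $a\lambda$ is fixed by~$\iota$ if and only if $a=\alpha(a)v$. This forces $v(p)=1$ at all fixed points. Conversely, suppose that $v(p)=1$ at all fixed points. Let~$a$ be equal to $1+v$ on the factors of $\Jac_W$ which belong to fixed points, and equal to~$v$ and~1 on the two factors of any other orbit. Then~$a$ is invertible and $a=\alpha(a)v$.

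\medskip\noindent
\textsl{Step 3: odd~$r$.}
Changing $\eps(p)$ at a fixed point~$p$ preserves~\eqref{eq:parity}. By Lemma~\ref{lem:shift} it changes the sign of $v(p)$ and of no other value. So we can always arrange that $v(p)=1$ at all fixed points. Here $\ell=0$ and~$n$ is even, so~\eqref{eq:fixed} is condition~(b).

\medskip\noindent
\textsl{Step 4: even~$r$.}
Take $\lambda=\mu^{\otimes r/2}$ with $\mu\in T_2(W)$, and write $\iota(\mu)=v_2\mu$, so that $v=v_2^{r/2}$. By Lemma~\ref{lem:sphere} and naturality we have $\tau\circ\iota=\tau$ on $T_2(W)$. This means that
\be
\label{eq:invariance}
\big\langle\alpha(a)\,v_2\big\rangle_\mu=\langle a\rangle_\mu
\ee
for all units~$a$, and hence by linearity for all $a\in\Jac_W$. Let $\pi p=p$, and let~$h$ span the socle of $\Jac_{W_p}$. Then $hv_2=v_2(p)h$, and $\alpha(h)=(-1)^{c_p}h$ by Lemma~\ref{lem:sym}(iii). Moreover $\langle h\rangle_\mu\neq0$, because a Frobenius trace does not vanish on a nonzero ideal. Setting $a=h$ in~\eqref{eq:invariance} therefore gives
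\be
v(p)=(-1)^{c_pr/2}\,,
\ee
whichever symmetric~$F$ with permutation~$\pi$ we have chosen. So the conditions at a fixed point are~\eqref{eq:fixed} and the evenness of $c_pr/2$. If $4\mid r$, then~$\ell$ is even, and the parity conditions say that~$q_p$ is even. If $4\nmid r$ and $\ell=0$, they say that~$q_p$ and~$c_p$ are even. If $4\nmid r$ and $\ell=r/2$, both say that $c_p=n-q_p$ is even. This is condition~(b).
\end{proof}

In the unoriented case the criterion can be stated without residual singularities, and we can also say which oriented theories occur.

\begin{corollary}
\label{cor:unoriented}
Let $W\in\LG$ depend on~$n$ variables.
\begin{enumerate}
\item
$W$ admits an unoriented theory if and only if~$n$ is even and there is a coordinate change $\sigma\colon W\to-W$ with $\sigma^2=\id$.
\item
For even~$n$, the oriented theory with Frobenius trace~$\kappa$ underlies an unoriented theory if and only if there is such a~$\sigma$ with $\kappa\circ\sigma^*=\kappa$.
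\end{enumerate}
\end{corollary}

\begin{proof}
Here $r=1$ and $\ell=0$. If $\sigma^2=\id$, the graph of~$\sigma$ is invariant under the exchange of source and target, so~$I_\sigma$ is symmetric. Conversely, let~$F$ be symmetric. At a fixed point~$q_p$ is even, so the quadratic part of~\eqref{eq:split} can be written as $\sum_is_it_i$. It changes sign under $(s,t)\mapsto(s,-t)$, and we combine this with the involution of Lemma~\ref{lem:sym}(iii). On an orbit of length two we use the map~\eqref{eq:sigma} at one point and its inverse at the other. This gives an involution~$\sigma$ with $\sigma^*=\alpha_F$. Part~(i) now follows from Steps~2 and~3 above.

For~(ii), let $\kappa=\langle-\rangle_{\lambda\otimes\lambda}$, let~$F$ be symmetric, and write $\iota(\lambda)=v\lambda$. By~\eqref{eq:invariance} with $\mu=\lambda\otimes\lambda$, the trace~$\kappa$ is $\alpha_F$-invariant if and only if $v^2=1$. This holds if $\iota(\lambda)=\lambda$. Conversely, if $v^2=1$ then $v=(-1)^\delta$ for a function $\delta\colon\Crit(W)\to\Z_2$, which is $\pi$-invariant because $v\,\alpha_F(v)=1$. Then $F[\delta]$ is symmetric, and $F[\delta]_*\lambda=\lambda^*$ by Lemma~\ref{lem:shift}. Now apply Lemma~\ref{lem:obstruction}.
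\end{proof}

\begin{remark}
Suppose that~$n$ is even and $W\circ\sigma=-W$ for a linear involution~$\sigma$ of~$\Bbbk^n$, as in the orientifolds of \cite{HW}. By the transformation law for residues, $\sigma$ multiplies the residue trace by $(-1)^n\det(\sigma)^2=1$. So the standard closed Landau-Ginzburg TQFT of~$W$ comes from an unoriented extended theory.
\end{remark}

\begin{example}
Let $W=f+u_1^2+\dots+u_q^2$ be a simple singularity with residual part~$f$. The origin is the only critical point, and~$W$ is equivalent to $-W$ because it is quasi-homogeneous.
\begin{itemize}[itemsep=2pt]
\item
For~$A_1$ we have $c=0$. There is a $\Pin^-(2)$-theory for every~$n$, while unoriented and $\Pin^+(2)$-theories exist precisely for even~$n$.
\item
For $f=x^N$ with $N\geqslant3$ we have $c=1$. There is no unoriented or $\Pin^\pm(2)$-theory for any~$q$, even though $x^3$, for instance, is an odd function. A $\Pin_4^\pm$-theory exists precisely if~$N$ is odd and~$q$ is even.
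\item
In types~$D$ and~$E$ we have $c=2$. The singularities $x^2y+y^{k-1}$ with~$k$ even, $x^3+xy^3$ and $x^3+y^5$ are odd, by changing signs of variables.

The others are not odd, because by Lemma~\ref{lem:sym}(iii) the involution would have to act trivially on the socle. For $x^2y+y^{k-1}$ with $k\geqslant5$, the cubic term forces the linear part to be $(x,y)\mapsto(\pm x,-y)$, so the socle element $y^{k-2}$ is multiplied by $(-1)^k$. For $x^3+y^4$ the linear part is $(x,y)\mapsto(-x,\pm y+\beta x)$ with $\beta\in\Bbbk$, so the socle element $xy^2$ changes sign.
\end{itemize}
In summary, every simple singularity in an even number of variables has oriented theories, but it admits an unoriented theory if and only if it is of type $A_1$, $D_{2k}$, $E_7$ or~$E_8$.
\end{example}

\end{document}
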